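\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\tr}{Tr}

\title{Matrix truncations and the Taylor series of the spectral action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of van Suijlekom's Taylor expansion of the spectral action $A \mapsto \tr f(D+A)$ in terms of divided differences. The expansion is elementary for matrices. A single matrix inequality, uniform in the dimension, allows us to carry it over to Hilbert space by Vitali's theorem. Neither Duhamel expansions nor multiple operator integrals are needed. The proof covers the original class of functions $f$ and all bounded self-adjoint $A$, and it includes the convergence of the Taylor series.
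\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a self-adjoint operator with compact resolvent, such as the Dirac operator of a spectral triple. The spectral action of Chamseddine and Connes \cite{CC97} assigns the number $S_D[A]=\tr f(D+A)$ to a bounded self-adjoint perturbation $A$. Van Suijlekom \cite[Theorem 18, Corollary 19]{Sui11} computed all its derivatives at $A=0$ and obtained the expansion
\begin{equation}
\label{eq:intro}
S_D[A] = \tr f(D)+ \sum_{n=1}^\infty \frac{1}{n} \sum_{i_1, \ldots, i_n} A_{i_1 i_2}\cdots A_{i_n i_1}\, f' [\lambda_{i_1},\ldots,\lambda_{i_n}].
\end{equation}
Here the $\lambda_i$ are the eigenvalues of $D$, the $A_{ij}$ are the matrix entries of $A$ in a corresponding eigenbasis, and the brackets denote divided differences. In that paper $D$ is finitely summable, $f$ is a superposition of Gaussians, and $[|D|,A]$ and $[|D|,[|D|,A]]$ are bounded.

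For matrices such formulas go back to \cite{DK56,Han06}. The proof in \cite{Sui11} iterates Duhamel's formula for $e^{-t(D+A)^2}$, estimates the resulting simplex integrals, and regroups them by a combinatorial induction and the chain rule for divided differences. Later proofs rest on multiple operator integrals. Skripka \cite{Skr14} obtained \eqref{eq:intro} as an asymptotic expansion for compactly supported $f$. Van Nuland and van Suijlekom \cite[Section 3]{NS22} treated finitely summable $D$ and a large class of $f$, with bounds that yield convergence. These proofs first express the derivatives of $f(D+uA)$ as operator integrals. They then decompose the integrals into products that can be estimated in trace norm, and establish their continuity in $A$. Finally, $A$ is truncated to finite rank to reach the sums in \eqref{eq:intro}; see \cite[Theorem 3.4]{Skr14} and \cite[Section 1.3.3]{Nul22}.

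We keep this truncation, but perform it first. If $A_N$ is the compression of $A$ to the first $N$ eigenvectors of $D$, then
$$
z \mapsto f(D+zA_N)-f(D)
$$
is an entire matrix-valued function, and the traces of its Taylor coefficients are partial sums of the inner sums in \eqref{eq:intro}. We show that these functions are locally bounded in trace norm, uniformly in $N$, and that they converge for real $z$. Vitali's theorem then gives at once the existence of all derivatives, the formula for them, and the convergence of the Taylor series. No derivative ever has to be estimated. Combining a uniform complex bound with Vitali's theorem is a familiar device for the thermodynamic limit \cite{Rue69}. The observation made here is that it replaces all the operator calculus behind \eqref{eq:intro}.

Section \ref{sect:pert} contains the matrix inequality and the convergence of the truncations. In Section \ref{sect:trace} we state the hypothesis on $f$, recall the matrix case and prove the expansion. That section closes with two complements, on Fr\'echet differentiability and on the order of summation. After a brief outlook, an appendix proves the form of Vitali's theorem that we use.

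\section{Perturbations and truncations}
\label{sect:pert}

Throughout, $D$ is a self-adjoint operator with compact resolvent in a Hilbert space $\H\neq 0$, and
$$
\theta(t) := \tr e^{-tD^2/2} < \infty \qquad (t>0).
$$
This holds for finitely summable $D$, since $e^{-tx^2/2}$ is bounded by a multiple of $(1+x^2)^{-p/2}$ for every $p$. We write $\|\cdot\|_p$ for the Schatten norms and $\L^1(\H)$ for the trace class.

\subsection{Heat operators of matrices}

The following lemma is the only estimate we need. Note that $B$ is not required to be hermitian.

\begin{lma}
\label{lma:matrix}
Let $H,B\in M_N(\C)$ with $H=H^*$ and $\|B\|\leq b$. Then for $t>0$
\begin{align}
\big\| e^{-t(H+B)^2} \big\|_1 &\leq e^{tb^2}\, \tr e^{-tH^2/2}, \label{eq:m1}\\
\big\| e^{-t(H+B)^2} - e^{-tH^2} \big\|_1 &\leq 6b\sqrt{t}\, e^{tb^2}\, \tr e^{-tH^2/2}. \label{eq:m2}
\end{align}
\end{lma}
\begin{proof}
Write $B=X+iY$ and $(H+B)^2=K+iL$ with $X,Y,K,L$ hermitian. Since $X^2+Y^2=\frac12(B^*B+BB^*)\leq b^2$, we have
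$$
K=(H+X)^2-Y^2=\tfrac12 H^2+\tfrac12(H+2X)^2-(X^2+Y^2)\geq \tfrac12 H^2-b^2 .
$$
The matrices $e^{-itL/m}$ are unitary, so the Lie product formula and H\"older's inequality give
$$
\big\|e^{-t(K+iL)}\big\|_1=\lim_{m\to\infty}\big\|(e^{-tK/m}e^{-itL/m})^m\big\|_1
\leq \lim_{m\to\infty}\big\|e^{-tK/m}\big\|_m^m=\tr e^{-tK}.
$$
By the min-max principle, the ordered eigenvalues of $K$ are at least those of $\frac12H^2-b^2$. This proves \eqref{eq:m1}.

For \eqref{eq:m2} we may assume $b>0$. The entire function $G(z)=e^{-t(H+zB/b)^2}-e^{-tH^2}$ vanishes at $0$. By \eqref{eq:m1}, its trace norm on the disc $|z|\leq r$ is at most $2e^{tr^2}\tr e^{-tH^2/2}$. For $r>b$ the Schwarz lemma, applied after any linear functional of norm one, yields
$$
\|G(b)\|_1\leq \frac{2b}{r}\,e^{tr^2}\,\tr e^{-tH^2/2}.
$$
Now take $r^2=b^2+1/t$, and use $1/r\leq\sqrt t$ and $2e<6$.
\end{proof}

The inequality $\|e^{-K-iL}\|_1\leq\tr e^{-K}$ and its proof are classical \cite[Section IX.3]{Bha97}. Completing the square is the idea behind Theorem C of Getzler and Szenes \cite{GS89}, which concerns self-adjoint perturbations.

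\subsection{Truncated perturbations}

Fix an orthonormal basis $\psi_1,\psi_2,\ldots$ of $\H$ with $D\psi_i=\lambda_i\psi_i$. Let $P_N$ be the projection onto the span of the $\psi_i$ with $i\leq N$. For $B\in\B(\H)$ we put
$$
B_{ij}=(\psi_i,B\psi_j), \qquad B_N=P_NBP_N .
$$
The operator $D+B_N$ is the direct sum of a matrix on $P_N\H$ and the restriction of $D$ to $(1-P_N)\H$. If $g$ is entire and bounded on $\R$, we define $g(D+B_N)$ on each summand separately. For self-adjoint $B$ this is the usual functional calculus. The difference $g(D+B_N)-g(D)$ vanishes on the second summand, so it is just a matrix.

Applying Lemma \ref{lma:matrix} with $H=D|_{P_N\H}$, we find for $\|B\|\leq b$ and all $N$ that
\begin{align}
\big\| e^{-t(D+B_N)^2} \big\|_1 &\leq e^{tb^2}\theta(t), \label{eq:t1}\\
\big\| e^{-t(D+B_N)^2} - e^{-tD^2} \big\|_1 &\leq 6b\sqrt{t}\, e^{tb^2}\theta(t). \label{eq:t2}
\end{align}

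\begin{lma}
\label{lma:conv}
Let $A\in\B(\H)$ be self-adjoint.
\begin{enumerate}
\item[(a)] If $g\in C_0(\R)$, then $g(D+A_N)\to g(D+A)$ in operator norm.
\item[(b)] For each $t>0$ the sequence $e^{-t(D+A_N)^2}$ is Cauchy in trace norm.
\end{enumerate}
\end{lma}
\begin{proof}
(a) The operator $R=(D+A\pm i)^{-1}=(D\pm i)^{-1}(1-AR)$ is compact, and $A-A_N$ is bounded uniformly in $N$ and tends strongly to $0$. Hence
$$
\big\|(D+A_N\pm i)^{-1}-R\big\|=\big\|(D+A_N\pm i)^{-1}(A-A_N)R\big\|\leq\|(A-A_N)R\|\to0 .
$$
The claim follows because the functions $(x\pm i)^{-1}$ generate a dense subalgebra of $C_0(\R)$.

(b) The operators $G_N=e^{-t(D+A_N)^2/2}$ converge in norm by (a), and they are bounded in trace norm by \eqref{eq:t1}. Therefore
$$
\|G_N^2-G_M^2\|_1\leq\|G_N-G_M\|\,\big(\|G_N\|_1+\|G_M\|_1\big)\to0
$$
as $M,N\to\infty$.
\end{proof}

\section{The trace functional}
\label{sect:trace}

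We now turn to $S_D[A]=\tr f(D+A)$, where
$$
f(x)=\int_{t>0}e^{-tx^2}\,d\mu(t)
$$
for a finite complex measure $\mu$ on $(0,\infty)$. The G\^ateaux derivative $S_D^{(n)}(0)(A,\ldots,A)$ is the $n$-th derivative of $u\mapsto S_D[uA]$ at $u=0$.

\begin{ass}
\label{ass:mu}
For every $b\geq0$,
$$
C(b):=\int_{t>0}\sqrt t\,e^{tb^2}\theta(t)\,d|\mu|(t)<\infty .
$$
\end{ass}

Since $\theta(t)\geq e^{-t\lambda_1^2/2}$, all exponential moments of $|\mu|$ are then finite. Thus $f$ is entire, and termwise integration gives $f(M)=\int e^{-tM^2}d\mu(t)$ for every matrix $M$. By dominated convergence, $f|_\R\in C_0(\R)$.

\begin{rem}
The hypothesis in \cite[Assumption 1]{Sui11} is that
$$
\int_{t>0} t^\alpha\,\tr\big(|D|^\beta e^{-t(\epsilon D^2-\beta)}\big)\,d|\mu|(t)<\infty\qquad(\alpha,\beta>0,\ 0\leq\epsilon<1).
$$
The case $\alpha=\epsilon=\frac12$ already implies Assumption \ref{ass:mu}. Indeed, if $\ell$ is the smallest nonzero $|\lambda_i|$ and $d=\dim\ker D$, then
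$$
\theta(t)\leq(1+d)\,e^{t\ell^2/2}\sum_{\lambda_i\neq0}e^{-t\lambda_i^2/2}
\leq(1+d)\,\ell^{-\beta}e^{t\ell^2/2}\,\tr\big(|D|^\beta e^{-tD^2/2}\big),
$$
and one takes $\beta=b^2+\ell^2/2$. We have used $D\neq0$, which is implicit in \cite{Sui11}: for $D=0$ the hypothesis is empty and does not even make $f$ differentiable.
\end{rem}

\subsection{Divided differences and the matrix case}

The divided differences of an entire function $g$, at distinct or coinciding points, are given by Cauchy's formula \cite[Chapter I]{Don74}
\begin{equation}
\label{eq:cauchy}
g[x_0,\ldots,x_n]=\frac1{2\pi i}\oint\frac{g(w)\,dw}{(w-x_0)\cdots(w-x_n)},
\end{equation}
where the contour is a circle around all the $x_j$. They are symmetric in the $x_j$, and an integration by parts shows that
\begin{equation}
\label{eq:parts}
g'[x_1,\ldots,x_n]=\sum_{j=1}^n g[x_j,x_1,\ldots,x_n].
\end{equation}
The next lemma is well known (cf. \cite{DK56,Han06}).

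\begin{lma}
\label{lma:finite}
Let $H=\operatorname{diag}(\lambda_1,\ldots,\lambda_N)$ and $B\in M_N(\C)$. For $n\geq1$, the coefficient $T_n$ of $z^n$ in the entire function $f(H+zB)$ has entries
\begin{equation}
\label{eq:entries}
(T_n)_{i_0i_n}=\sum_{i_1,\ldots,i_{n-1}}B_{i_0i_1}\cdots B_{i_{n-1}i_n}\,f[\lambda_{i_0},\ldots,\lambda_{i_n}],
\end{equation}
and its trace is
\begin{align*}
\tr T_n&=\sum_{i_1,\ldots,i_n}B_{i_ni_1}B_{i_1i_2}\cdots B_{i_{n-1}i_n}\,f[\lambda_{i_n},\lambda_{i_1},\ldots,\lambda_{i_n}]\\
&=\frac1n\sum_{i_1,\ldots,i_n}B_{i_1i_2}\cdots B_{i_ni_1}\,f'[\lambda_{i_1},\ldots,\lambda_{i_n}].
\end{align*}
\end{lma}
\begin{proof}
For $|z|\|B\|<1$, Cauchy's formula on the circle $|w|=\|H\|+1$ and the Neumann series for $(w-H-zB)^{-1}$ give
$$
f(H+zB)=\sum_{n\geq0}\frac{z^n}{2\pi i}\oint f(w)\,(w-H)^{-1}\big(B(w-H)^{-1}\big)^n\,dw .
$$
Taking entries and using \eqref{eq:cauchy}, we get \eqref{eq:entries} and hence the first formula for the trace. In the second formula, insert \eqref{eq:parts}. The $n$ resulting sums are equal, because $B_{i_1i_2}\cdots B_{i_ni_1}$ is invariant under cyclic permutations of the indices.
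\end{proof}

\subsection{The Taylor series}

The multiple sums in \eqref{eq:intro} are read as limits of their partial sums over $i_1,\ldots,i_n\leq N$, as in \cite{Skr14,Nul22}. We will see in Section \ref{sect:compl} that they can equally well be read as iterated series.

\begin{thm}
\label{thm:main}
Let $f$ satisfy Assumption \ref{ass:mu} and let $A\in\B(\H)$ be self-adjoint. For every $n\geq1$ the limits
\begin{equation}
\label{eq:cn}
\begin{aligned}
c_n(A)&:=\lim_{N\to\infty}\sum_{i_1,\ldots,i_n\leq N}A_{i_ni_1}A_{i_1i_2}\cdots A_{i_{n-1}i_n}\,f[\lambda_{i_n},\lambda_{i_1},\ldots,\lambda_{i_n}]\\
&\phantom{:}=\frac1n\lim_{N\to\infty}\sum_{i_1,\ldots,i_n\leq N}A_{i_1i_2}\cdots A_{i_ni_1}\,f'[\lambda_{i_1},\ldots,\lambda_{i_n}]
\end{aligned}
\end{equation}
exist and agree. For every $u\in\R$ the operator $f(D+uA)-f(D)$ is trace class, and
\begin{equation}
\label{eq:series}
\tr\big(f(D+uA)-f(D)\big)=\sum_{n=1}^\infty c_n(A)\,u^n
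\end{equation}
with an absolutely convergent series. In particular, if $S_D[0]=\tr f(D)$ is defined, then so is $S_D[A]$, and
$$
S_D^{(n)}(0)(A,\ldots,A)=n!\,c_n(A),\qquad S_D[A]=\tr f(D)+\sum_{n=1}^\infty c_n(A).
$$
\end{thm}
\begin{proof}
Consider the entire matrix-valued functions
$$
F_N(z)=f(D+zA_N)-f(D)=\int_{t>0}\big(e^{-t(D+zA_N)^2}-e^{-tD^2}\big)\,d\mu(t)
$$
as functions with values in $\L^1(\H)$. Integrating \eqref{eq:t2}, we obtain for all $N$
\begin{equation}
\label{eq:bound}
\|F_N(z)\|_1\leq 6b\,C(b)\qquad\text{whenever } |z|\|A\|\leq b.
\end{equation}

For real $u$ we have
$$
\|F_N(u)-F_M(u)\|_1\leq\int_{t>0}\big\|e^{-t(D+uA_N)^2}-e^{-t(D+uA_M)^2}\big\|_1\,d|\mu|(t).
$$
The integrand tends to $0$ as $M,N\to\infty$ by Lemma \ref{lma:conv}(b). By \eqref{eq:t2} it is dominated by the integrable function $12b\sqrt t\,e^{tb^2}\theta(t)$, where $b=|u|\|A\|$. So $F_N(u)$ converges in $\L^1(\H)$, and by Lemma \ref{lma:conv}(a) its limit is $f(D+uA)-f(D)$.

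By Vitali's theorem (Theorem \ref{thm:vitali}), the $F_N$ converge to an entire $\L^1(\H)$-valued function $F$, and their Taylor coefficients converge in trace norm to those of $F$. By Lemma \ref{lma:finite}, both expressions under the limits in \eqref{eq:cn}, with the factor $1/n$ in the second, equal the trace of the $n$-th coefficient of $F_N$. Hence they converge to the $n$-th Taylor coefficient of the entire function $\tr F$. Since $F(0)=0$, equation \eqref{eq:series} is the Taylor series of $\tr F$ evaluated at $u$.
\end{proof}

This completes the proof of Theorem 18 and Corollary 19 of \cite{Sui11}.

\subsection{Two complements}
\label{sect:compl}

First, the same argument gives Fr\'echet differentiability and accommodates non-self-adjoint perturbations. For finitely summable $D$, such perturbations are treated by Dyson series in \cite[Section 7]{CS25}.

\begin{corl}
The map $A\mapsto f(D+A)-f(D)$ on bounded self-adjoint operators extends to a holomorphic map $\Phi:\B(\H)\to\L^1(\H)$. In particular, it is infinitely Fr\'echet differentiable. For every $B\in\B(\H)$ the limits $c_n(B)$ exist and $\tr\Phi(B)=\sum_{n\geq1}c_n(B)$.
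\end{corl}
\begin{proof}
Put $\Phi_N(B)=f(D+B_N)-f(D)$. As in \eqref{eq:bound}, these maps are uniformly bounded on balls, and they are entire on complex lines. Let $B=X+iY$ with $X,Y$ self-adjoint. Then $\Phi_N(X+zY)$ converges for real $z$ by the proof of Theorem \ref{thm:main}, and so also at $z=i$ by Vitali's theorem. Thus $\Phi=\lim\Phi_N$ exists everywhere and is locally bounded. By Vitali's theorem again, it is entire on complex lines. A locally bounded map between complex Banach spaces with this property is holomorphic \cite[Section 3.17]{HP57}. The last claim follows by applying Vitali's theorem and Lemma \ref{lma:finite} to $\Phi_N(zB)$.
\end{proof}

Second, \cite{Sui11} does not specify an order of summation, and our choice is immaterial in the following sense.

\begin{prop}
\label{prop:order}
Both sums in \eqref{eq:cn} keep their value if the indices are cut off at independent bounds $N_1,\ldots,N_n\to\infty$, or if they are evaluated as iterated series in any order.
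\end{prop}
\begin{proof}
For $B^1,\ldots,B^n\in\B(\H)$ consider
$$
\sigma=\sum_{i_1\leq N_1,\ldots,i_n\leq N_n}B^1_{i_ni_1}B^2_{i_1i_2}\cdots B^n_{i_{n-1}i_n}\,f[\lambda_{i_n},\lambda_{i_1},\ldots,\lambda_{i_n}].
$$
Take $n+1$ copies of $(\H,D)$, numbered $0,\ldots,n$. Perturb their direct sum by the self-adjoint operator with $B^j$ in block $(j-1,j)$, its adjoint in block $(j,j-1)$, and zeros elsewhere. Truncate by $P_{N_n}\oplus P_{N_1}\oplus\cdots\oplus P_{N_n}$.

The proof of Theorem \ref{thm:main} works for any sequence of projections onto finitely many basis vectors that tends strongly to $1$. So the $n$-th Taylor coefficient of the truncation converges in trace norm as $\min_jN_j\to\infty$. The only path of $n$ steps from block $0$ to block $n$ is the direct one, so by \eqref{eq:entries} the $(0,n)$ block of this coefficient has trace $\sigma$. Hence $\sigma$ has a joint limit.

Replacing $B^j$ by $B^jP_{N_j}$ shows that the limit over the remaining bounds also exists when some of the $N_j$ are held fixed. All iterated limits therefore exist and equal the joint limit. Taking $B^j=A$ settles the first sum in \eqref{eq:cn}. By \eqref{eq:parts}, the second is a sum of $n$ relabelled copies of the first.
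\end{proof}

As noted in \cite[Section 1.3.3]{Nul22}, these multiple sums need not converge absolutely. This can happen even for the regular perturbations considered in \cite{Sui11}.

\begin{ex}
Let $f(x)=e^{-x^2}$, $m_k=2^{16k}$ and $\H=\C\psi_1\oplus\bigoplus_{k\geq1}\C^{m_k}$. Let $D\psi_1=\psi_1$ and $D=2^k$ on $\C^{m_k}$, so that $\tr D^{-17}<\infty$. Let $W$ vanish on $\psi_1$ and act on $\C^{m_k}$ as a symmetric orthogonal matrix with entries $\pm m_k^{-1/2}$, for instance a tensor power of $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Let $v\perp\psi_1$ have all its coordinates in $\C^{m_k}$ equal to $8^{-k}m_k^{-1/2}$, and put
$$
A=W+|\psi_1)(v|+|v)(\psi_1|.
$$
Since $W$ commutes with $D=|D|$ and $v$ lies in the domain of $D^2$, both $[|D|,A]$ and $[|D|,[|D|,A]]$ are bounded. In the second sum of \eqref{eq:cn} with $n=3$, take the terms with $i_1=1$ and $i_2,i_3$ in the block $\C^{m_k}$. Their absolute values add up to
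$$
64^{-k}m_k^{1/2}\,\big|f'[1,2^k,2^k]\big|=4^k\,\big|f'[1,2^k,2^k]\big|,
$$
which tends to $|f'(1)|\neq0$ as $k\to\infty$. The sum over $k$ therefore diverges.
\end{ex}

\section{Outlook}

We have reduced the Taylor expansion of the spectral action to its matrix version and the inequality \eqref{eq:m1}. Finite summability was used only to make the heat trace finite, and the commutators of $A$ with $|D|$ were not used at all. The argument does rely on $f$ being analytic, as it is in \cite{Sui11}. It does not reach the functions of finite smoothness treated in \cite{Skr14,NS22}.

For relatively bounded perturbations, Taylor series in operator norm were obtained in \cite{CNP24}. Completing the square as in Lemma \ref{lma:matrix} leaves room for a small relative bound, and one may ask how much of that theory can be recovered in trace norm by truncation.

\appendix

\section{A theorem by Vitali}

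We need the following case of Vitali's convergence theorem (cf. \cite[Section 3.14]{HP57}), and include its standard proof.

\begin{thm}[Vitali]
\label{thm:vitali}
Let $F_N(z)=\sum_{n\geq0}a_{N,n}z^n$ be entire functions with values in a Banach space. Suppose that $m(r)=\sup_N\sup_{|z|\leq r}\|F_N(z)\|$ is finite for all $r>0$, and that $F_N(u)$ converges for all real $u$. Then each limit $a_n=\lim_Na_{N,n}$ exists, $F(z)=\sum_na_nz^n$ is entire, and $F_N(z)\to F(z)$ for all $z\in\C$.
\end{thm}
\begin{proof}
Cauchy's estimate gives $\|a_{N,n}\|\leq m(r)r^{-n}$. Suppose that $a_{N,j}$ converges for all $j<n$. For $0<u\leq\frac12$, the vector
$$
u^{-n}\Big(F_N(u)-\sum_{j<n}a_{N,j}u^j\Big)
$$
converges as $N\to\infty$ and lies within $2m(1)u$ of $a_{N,n}$. Letting $u\to0$, we see that $(a_{N,n})_N$ is Cauchy. By induction all $a_n$ exist, and they satisfy the same bounds. Taking $r>|z|$, dominated convergence for series gives the remaining claims.
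\end{proof}

\begin{thebibliography}{99}

\bibitem{Bha97}
R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{CC97}
A.~H. Chamseddine and A.~Connes, The spectral action principle, \emph{Comm. Math. Phys.} 186 (1997), 731--750.

\bibitem{CNP24}
A.~Chattopadhyay, T.~D.~H. van Nuland and C.~Pradhan, Differentiation, Taylor series, and all order spectral shift functions, for relatively bounded perturbations, arXiv:2404.18422.

\bibitem{CS25}
A.~Connes and W.~D. van Suijlekom, Quadratic forms, real zeros and echoes of the spectral action, arXiv:2511.23257.

\bibitem{DK56}
Yu.~L. Daletskii and S.~G. Krein, Integration and differentiation of functions of Hermitian operators and applications to the theory of perturbations, \emph{Voronezh. Gos. Univ. Trudy Sem. Funkcional. Anal.} 1 (1956), 81--105.

\bibitem{Don74}
W.~F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.

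\bibitem{GS89}
E.~Getzler and A.~Szenes, On the Chern character of a theta-summable Fredholm module, \emph{J. Funct. Anal.} 84 (1989), 343--357.

\bibitem{Han06}
F.~Hansen, Trace functions as Laplace transforms, \emph{J. Math. Phys.} 47 (2006), 043504.

\bibitem{HP57}
E.~Hille and R.~S. Phillips, \emph{Functional Analysis and Semi-groups}, revised edition, American Mathematical Society, 1957.

\bibitem{Nul22}
T.~D.~H. van Nuland, \emph{C*-algebraic results in the search for quantum gauge fields}, PhD thesis, 2022, arXiv:2212.06533.

\bibitem{NS22}
T.~D.~H. van Nuland and W.~D. van Suijlekom, Cyclic cocycles in the spectral action, \emph{J. Noncommut. Geom.} 16 (2022), 1103--1135, arXiv:2104.09899.

\bibitem{Rue69}
D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{Skr14}
A.~Skripka, Asymptotic expansions for trace functionals, \emph{J. Funct. Anal.} 266 (2014), 2845--2866, arXiv:1312.7804.

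\bibitem{Sui11}
W.~D. van Suijlekom, Perturbations and operator trace functions, \emph{J. Funct. Anal.} 260 (2011), 2483--2496, arXiv:1012.3306.

\end{thebibliography}

\end{document}
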